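\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{\bf Remark}
\newtheorem*{claim}{Claim}
\setlist[enumerate]{parsep=0pt,itemsep=2pt,topsep=2pt}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb P}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\title{Cumulative pebbling cost of attachment graphs and Argon2i}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the cumulative pebbling cost of the random graphs behind the password hashing function Argon2i. In these graphs, each vertex depends on its predecessor and on a randomly chosen older vertex. With probability tending to 1, the cost is $\Theta(n^{1+1/\sqrt2})$ when the choices are uniform, and $\Theta(n^{(7+\sqrt{13})/6})$ for the quadratic rule of the standardized function. This closes the gaps between the exponents $5/3$ and $1.708$ of Alwen, Blocki and Pietrzak (2017), and between the exponents $1.75$ and $1.768$ of Blocki and Zhou (2017). The lower bound combines expansion in the initial segments of the graph with a description of the order in which forgotten vertices must be pebbled again.
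\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, an \emph{attachment graph} is a random acyclic digraph on the vertices $1,\dots,n$, listed by age, in which every vertex receives an arc from its predecessor and from a bounded number of older vertices that it picks at random. When the picks are uniform, this is the uniform attachment graph together with a Hamilton path. We play the parallel pebble game on such a graph. In one step, the player may put pebbles on any vertices whose parents all carry pebbles, and may remove any pebbles. The aim is to reach vertex $n$, and each step costs the number of pebbles on the graph. Keeping every pebble costs about $n^2/2$, and we ask how much a clever player can save.

The question comes from password hashing. The function Argon2~\cite{Argon,RFC} won the Password Hashing Competition in 2015. Its data-independent version, Argon2i, fills a memory array by hashing the previous entry together with a pseudorandomly chosen older one, so its dependencies are modeled by an attachment graph. An early version, usually called Argon2i-A, chose uniformly, as does Balloon hashing~\cite{BCS}. The current version, Argon2i-B, uses a quadratic rule that favors recent entries. Alwen and Serbinenko~\cite{AS} introduced the cumulative pebbling cost and related it to the amortized memory cost of evaluating functions of this kind in the parallel random oracle model.

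Pebbling has been studied for many families of graphs. For the sequential game, Lengauer and Tarjan~\cite{LT} obtained tight trade-offs between the number of pebbles and the number of steps. For the parallel game, Alwen and Blocki~\cite{AB} showed that every graph of bounded in-degree has cumulative cost $O(n^2\log\log n/\log n)$. Alwen, Blocki and Pietrzak~\cite{ABP} gave graphs of bounded in-degree with cost $\Omega(n^2/\log n)$, building on the graphs of Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS} in which long paths survive the deletion of many vertices.

The graphs of Argon2i are cheaper by a power of $n$. Improving the strategy of~\cite{AB} by a recursion, Alwen, Blocki and Pietrzak~\cite{ABP} showed that for uniform choices the cost lies between $\widetilde\Omega(n^{5/3})$ and $O(n^{1.708})$. For the quadratic rule, Blocki and Zhou~\cite{BZ} showed that it lies between $\widetilde\Omega(n^{7/4})$ and $O(n^{1.768})$. (The tilde hides powers of $\log n$.) As far as we know, these are the best bounds to date, and the true exponents have remained open. We find the cost up to a constant factor for both rules, and more generally for a one-parameter family of rules. It turns out that the recursive strategy of~\cite{ABP} is optimal once its parameters are tuned.

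Our approach has a parallel in the work of Acan~\cite{Acan} on perfect matchings and Hamilton cycles in uniform attachment graphs, which sharpened results of Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger~\cite{FGPR}. Acan identifies by shifting the set that is least likely to expand, and deduces that the initial segments of the graph expand simultaneously. A set that is known not to expand must then be large, and this fact is used over and over. In the pebble game, the set that does not expand consists of the vertices newly pebbled during a time interval: all of their other parents were pebbled at the start. So a player who holds few pebbles must soon recompute a large part of an initial segment.

The last observation also underlies the lower bounds in~\cite{ABP,BZ}. We borrow from those papers the grouping of consecutive vertices into blocks, and from~\cite{EGS} a doubling argument for getting past deleted vertices. The new point is that expansion also dictates the \emph{order} of the recomputation (Lemma~\ref{lem:order}). This lets us cut a recomputation into many disjoint periods, each of which either holds many pebbles for a long time or contains another recomputation. The argument can then be applied to itself, to depth of order $\log\log n$, as in the nested interval arguments for the sequential game~\cite{LT}.

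The model and the results are stated in Section~\ref{sec:results}, and Section~\ref{sec:expansion} establishes the expansion properties. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Main results}\label{sec:results}

We first fix the definitions.

\medskip
\textbf{Notation and terminology.} The abbreviation whp means with probability tending to 1 as $n\to\infty$, and $n$ is always assumed to be large. For real $x$ and $y$, we write $(x,y]$ for the set of integers $v$ with $x<v\le y$, and $[y]=(0,y]$. Time intervals are also sets of integers. If $uv$ is an arc, then $u$ is a \emph{parent} of $v$.

A \emph{pebbling} of an acyclic digraph $G$ on $[n]$ is a sequence of vertex sets $P_0=\emptyset,P_1,\dots,P_T$ such that $n\in P_T$ and, for $t\ge1$, all parents of every vertex of $P_t\setminus P_{t-1}$ belong to $P_{t-1}$. Its \emph{cost} is $\sum_t|P_t|$. The \emph{cumulative pebbling cost} $\cc(G)$ is the least cost of a pebbling.

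Fix an integer $k\ge1$. An \emph{attachment graph} on $[n]$ contains the \emph{path arcs} $(v-1,v)$. In addition, every vertex $v\ge3$ makes at least one and at most $k$ random choices from $[v-1]$, and the chosen vertices become parents of $v$. Different vertices choose independently. For constants $\alpha\in(0,1]$, $c_0\in(0,1]$ and $C_0\ge1$, we consider the following conditions on all $v\ge 3$:
\begin{align}
\pr(\text{the first choice of $v$ is $u$})&\ge c_0(v-u)^{\alpha-1}v^{-\alpha} &&\text{for } 1\le u\le v-2,\label{low}\\
\pr(\text{a given choice of $v$ is at least $v-d$})&\le C_0(d/v)^{\alpha} &&\text{for } d>0.\label{up}
\end{align}
The \emph{uniform rule} chooses uniformly from $[v-1]$ (or from $[v-2]$), and it satisfies both conditions with $\alpha=1$. The \emph{quadratic rule} chooses $v-2-\lfloor(v-2)\xi^2\rfloor$, where $\xi$ is uniform on the real interval from 0 to 1. It gives the vertex $v-d$ probability $(\sqrt{d-1}-\sqrt{d-2})/\sqrt{v-2}$ for $2\le d\le v-1$, so it satisfies both conditions with $\alpha=1/2$. With $k=1$, these rules model Argon2i-A and Argon2i-B, respectively.

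Put
\[
\kappa=1+\frac1\alpha,\qquad \gamma=\frac{\kappa-2+\sqrt{\kappa^2+4}}2,\qquad \lambda=\frac{\gamma}{1+\gamma}.
\]
Since $\gamma^2-(\kappa-2)\gamma-\kappa=0$, we have
\begin{equation}\label{exponents}
\kappa-\lambda=\gamma,\qquad \lambda(1+\gamma)=\gamma,\qquad 1\le\kappa-1<\gamma<\kappa.
\end{equation}
Implicit constants may depend on $k$, $\alpha$, $c_0$ and $C_0$.

\begin{theorem}\label{thm:lower}
If an attachment graph $G$ satisfies~\eqref{low}, then whp $\cc(G)=\Omega\big(n^{2-1/(\gamma+2)}\big)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If an attachment graph $G$ satisfies~\eqref{up}, then whp it has a pebbling with at most $(1+o(1))n$ steps and cost $O\big(n^{2-1/(\gamma+2)}\big)$.
\end{theorem}

For $\alpha=1$ we have $\gamma=\sqrt2$, and for $\alpha=1/2$ we have $\gamma=(1+\sqrt{13})/2$. This gives the following.

\begin{corollary}
For every fixed $k$, whp,
\[
\cc(G)=\begin{cases}
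\Theta\big(n^{1+1/\sqrt2}\big)=\Theta\big(n^{1.7071\ldots}\big)&\text{under the uniform rule,}\\[2pt]
\Theta\big(n^{(7+\sqrt{13})/6}\big)=\Theta\big(n^{1.7675\ldots}\big)&\text{under the quadratic rule.}
\end{cases}
\]
\end{corollary}

\begin{Remark}
Our main contribution is Theorem~\ref{thm:lower}. The strategy in Theorem~\ref{thm:upper} is that of~\cite{ABP}, where the same exponent is reached up to an arbitrarily small additive loss. We only remove that loss. As in~\cite{ABP,BZ}, we treat the choices as truly random, and we make no claim about the particular pseudorandom graph of an implementation.
\end{Remark}

\begin{Remark}
The order of the cost is the same for a bounded number of passes over a memory of $\sigma$ entries. In that case $n=\Theta(\sigma)$, and each vertex after the first pass applies the rule to a window of $\Theta(\sigma)$ preceding vertices. It may also have the vertex $\sigma$ places back as a parent. Condition~\eqref{up} still holds with a larger $C_0$, and Theorem~\ref{thm:lower} applies to the first $\sigma$ vertices.
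\end{Remark}

\section{Expansion of attachment graphs}\label{sec:expansion}

In this section and the next, $G$ is an attachment graph satisfying~\eqref{low}. We need to know that large sets are always joined by an arc, and we begin by locating the pair of sets for which our guarantee is weakest.

For sets $X$ and $Y$ with $\max X<\min Y$, let
\[
w(X,Y)=\sum_{u\in X}\sum_{v\in Y}c_0(v-u)^{\alpha-1}v^{-\alpha}.
\]
For sets of equal size, write $X'\preceq X$ if, for every $j$, the $j$-th smallest element of $X'$ is at most the $j$-th smallest element of $X$. The next two statements are directed counterparts of Lemma~3.1 and Corollary~3.2 of~\cite{Acan}. They are much easier here, since only the choices of the younger set matter.

\begin{lemma}\label{lem:shift}
The probability that $G$ has no arc from $X$ to $Y$ is at most $e^{-w(X,Y)}$. If $X'\preceq X$ and $Y\preceq Y'$, then $w(X',Y')\le w(X,Y)$.
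\end{lemma}

\begin{proof}
If a path arc joins $X$ to $Y$, then the probability is 0. Otherwise~\eqref{low} applies to all $u\in X$ and $v\in Y$. The first choice of $v$ then misses $X$ with probability at most $1-w(X,\{v\})\le e^{-w(X,\{v\})}$, independently for different $v$. The second statement holds because $(v-u)^{\alpha-1}v^{-\alpha}$ is nondecreasing in $u$ and decreasing in $v$.
\end{proof}

\begin{corollary}\label{cor:worst}
Among the pairs $X,Y$ of prescribed sizes in an interval $(y-L,y]$ of $L$ vertices, with $\max X<\min Y$, the weight $w(X,Y)$ is smallest when $X$ consists of the oldest vertices and $Y$ of the youngest. For every such pair,
\[
\pr(\text{there is no arc from $X$ to $Y$})\le\exp\big(-c_0|X||Y|L^{\alpha-1}y^{-\alpha}\big).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shift}. Each term in the weight of the extreme pair is at least $c_0L^{\alpha-1}y^{-\alpha}$.
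\end{proof}

This bound is too weak for a union bound over all vertex sets, so we pass to unions of intervals.

\begin{definition}
Let $m$ be a positive integer. The intervals $((j-1)m,jm]$, $j\ge1$, are the \emph{$m$-cells}, and the intervals $(3(j-1)m,3jm]$ are the \emph{$m$-blocks}. The three cells of a block are, in order, its \emph{head}, \emph{body} and \emph{tail}. A block $B$ \emph{links} to a later block $B'$ if there is an arc from the tail of $B$ to the head of $B'$. A set is \emph{$m$-coarse} if, for some integer $\tilde m\ge m$, it is a union of $\tilde m$-cells.
\end{definition}

Let $K=(1200/c_0)^{1/\alpha}$. A \emph{scale} is a pair $(N,m)$, where $N=n/4^i$ for some integer $i\ge1$ and $m$ is a positive integer with $N/m^\kappa\ge\log^2n$. For a scale $(N,m)$, let $b=b(N,m)$ be the least even integer that is at least $KN/m^\kappa$. Thus
\begin{equation}\label{b}
KN/m^\kappa\le b\le2KN/m^\kappa.
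\end{equation}

\begin{lemma}\label{lem:expansion}
Whp, the following hold for every scale $(N,m)$.
\begin{enumerate}
\item[\rm(E1)] Let $z\ge b$, and take $2z$ consecutive $m$-blocks inside $[N]$. If $\cA$ contains at least $z/8$ of the first $z$ blocks and $\cA'$ contains at least $z/8$ of the last $z$ blocks, then one of the former links to one of the latter.
\item[\rm(E2)] If $X\subseteq[N]$ and $Y\subseteq(N,4N]$ are $m$-coarse, $|X|\ge N/20$ and $|Y|\ge KN/m$, then there is an arc from $X$ to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (E1), apply Corollary~\ref{cor:worst} to the tails of the first family and the heads of the second, with $L=6zm$ and $y\le N$. Since $\kappa\alpha=1+\alpha$,
\[
c_0\Big(\frac{zm}8\Big)^2(6zm)^{\alpha-1}N^{-\alpha}\ge\frac{c_0}{384}\,z\Big(\frac{zm^\kappa}{N}\Big)^\alpha\ge\frac{c_0K^\alpha}{384}\,z\ge3z.
\]
There are at most $4^z$ pairs of families, and $4^ze^{-3z}\le e^{-z}\le e^{-\log^2n}$. The scale, $z$ and the position of the blocks can be chosen in at most $n^4$ ways, so (E1) holds whp.

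For (E2), apply Corollary~\ref{cor:worst} to the interval $[4N]$. A given pair is not joined with probability at most $\exp(-c_0KN/(80m))\le e^{-15N/m}$. The interval $[4N]$ has at most $n2^{4N/m}$ subsets that are $m$-coarse. Hence (E2) fails at a given scale with probability at most $n^2e^{-9N/m}$. As $N/m\ge\log^2n$ and there are at most $n^2$ scales, (E2) holds whp.
\end{proof}

\section{The lower bound}\label{sec:lower}

This section is deterministic. We fix a graph $G$ with properties (E1) and (E2), and a pebbling $P_0,\dots,P_T$ of $G$. For convenience we continue the sequence by $P_{T+j}=P_T\cup[j]$ for $j\in[n]$. These steps obey the rules, and their cost will not be counted in the proof of Theorem~\ref{thm:lower}. Let
\[
\eps=1/4000,\qquad A=3000K.
\]

\begin{definition}\label{def:episode}
Let $(N,m)$ be a scale with $m\ge A$. A time interval $[s,t)$ is an \emph{$(N,m)$-episode} if $|P_s|\le\eps N/m$ and there is an $m$-coarse set $Y\subseteq(N,4N]$ such that
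\[
|Y|\ge KN/m,\qquad Y\cap P_s=\emptyset,\qquad Y\subseteq P_{s+1}\cup\dots\cup P_t.
\]
The \emph{cost} of a time interval $[s,t)$ is $|P_s|+\dots+|P_{t-1}|$.
\end{definition}

Theorem~\ref{thm:lower} will follow quickly from the next lemma.

\begin{lemma}\label{lem:episode}
There is a constant $c=c(\alpha,c_0)>0$ such that every $(N,m)$-episode costs at least $cNm^\gamma$.
\end{lemma}

We first examine the structure of a single $(N,m)$-episode $[s,t)$, which stays fixed until the end of the proof of Lemma~\ref{lem:order}. Let $f(v)$ be the first time, not earlier than $s$, at which $v$ carries a pebble. By the rule of the game,
\begin{equation}\label{f}
f(u)<f(v)\qquad\text{whenever $uv$ is an arc and $v\notin P_s$.}
\end{equation}
In particular, a set of the form $\{v:s<f(v)\le t'\}$ does not expand: its parents outside the set all lie in $P_s$.

Put $\ell=3mb$. For $1\le j\le N/\ell$, \emph{layer $j$} is the interval $((j-1)\ell,j\ell]$, which consists of $b$ blocks. By~\eqref{b},
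\begin{equation}\label{layers}
\frac N\ell\ge\frac{m^{\kappa-1}}{6K}\ge\frac m{6K}\ge100.
\end{equation}
A block of a layer is \emph{dirty} if it meets $P_s$, and \emph{clean} otherwise. Layer $j$ is \emph{good} if, for every integer $h\ge0$, the layers $j'$ with $|j'-j|\le h$ contain at most $(2h+1)b/64$ dirty blocks in total. In particular, a good layer has at most $b/64$ dirty blocks.

\begin{lemma}\label{lem:good}
At least $N/(10\ell)$ good layers lie inside $(N/4,N/2]$, and at least $N/(3\ell)$ lie inside $(N/2,N]$.
\end{lemma}

\begin{proof}
For each layer $j$ that is not good, pick an interval of integers $\{j-h,\dots,j+h\}$ that violates the definition. Pass to a minimal subfamily of these intervals with the same union. Each integer lies in at most two members of the subfamily, and there are at most $\eps N/m$ dirty blocks. So the number of layers that are not good is at most
\[
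2\cdot\frac{64}b\cdot\frac{\eps N}m=\frac{384\eps N}\ell\le\frac N{10\ell}.
\]
The two ranges contain at least $N/(4\ell)-2$ and $N/(2\ell)-2$ layers, and the lemma follows from~\eqref{layers}.
\end{proof}

A \emph{chain} is a sequence of at least two clean blocks, each of which links to the next. The following lemma adapts the doubling argument of~\cite{EGS}.

\begin{lemma}\label{lem:chain}
Let $j<j'$ be good layers. Let $\cA$ and $\cA'$ be sets of clean blocks in layers $j$ and $j'$, respectively, each of size at least $b/4$. Then some chain starts in $\cA$ and ends in $\cA'$.
\end{lemma}

\begin{proof}
Let $g=j'-j+1$, and let $\cS$ consist of $\cA$ and the last blocks of all chains that start in $\cA$.

\begin{claim}
If $r\ge0$ and $2^r\le g$, then at least a quarter of the blocks in layers $j,\dots,j+2^r-1$ belong to $\cS$.
\end{claim}

\begin{proof}[Proof of the claim]
The case $r=0$ is our assumption. Suppose the claim holds for $r$ and that $2^{r+1}\le g$. Put $z=2^rb$, and consider the $z$ blocks that follow layer $j+2^r-1$. By (E1), fewer than $z/8$ of them are clean and outside $\cS$. Since layer $j$ is good, at most $(2^{r+2}-1)b/64\le z/16$ of them are dirty. So at least $13z/16$ of them belong to $\cS$, which is more than a quarter of $2z$.
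\end{proof}

Now put $z=gb/2$, an integer that is at least $b$, and choose $r\ge0$ with $2^r\le g/2<2^{r+1}$. By the claim, at least $2^rb/4\ge z/8$ of the first $z$ blocks of layers $j,\dots,j'$ belong to $\cS$. The same argument, run backwards from layer $j'$, shows that at least $z/8$ of the last $z$ blocks belong to $\cA'$ or start a chain that ends in $\cA'$. By (E1), a block of the first kind links to a block of the second kind.
\end{proof}

By~\eqref{f}, the function $f$ is strictly increasing along a clean block $B$. Let $f^-(B)$ and $f^+(B)$ be its values at the first and the last vertex of the body of $B$. A chain from $B$ to $B'$ yields a directed path, avoiding $P_s$, from the last vertex of the body of $B$ to the first vertex of the body of $B'$. Hence
\begin{equation}\label{chain}
f^-(B')\ge f^+(B)+1\ge f^-(B)+m.
\end{equation}
For a good layer $j$, let $\tau(j)$ be the lower median of $f^-$ over its clean blocks. Then $\tau(j)>s$. At least $b/4$ clean blocks of the layer have $f^-\ge\tau(j)$, and at least $b/4$ have $f^-\le\tau(j)$.

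The next lemma says that the good layers are pebbled slowly, essentially one after another, and within the episode.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[\rm(i)] If $j<j'$ are good layers, then $\tau(j')\ge\tau(j)+m$.
\item[\rm(ii)] If $j<j''<j'$ are good layers, then layer $j''$ contains a union of bodies, with at least $\ell/9$ vertices in all, on which $\tau(j)<f<\tau(j')$.
\item[\rm(iii)] If $j$ is a good layer inside $[N/2]$, then $\tau(j)<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j<j'$ be good. By Lemma~\ref{lem:chain}, there is a chain from a block of layer $j$ with $f^-\ge\tau(j)$ to a block of layer $j'$ with $f^-\le\tau(j')$. Now~\eqref{chain} gives (i). We also have the following.
\begin{enumerate}
\item[(a)] Fewer than $b/4$ clean blocks of layer $j'$ have $f^-\le\tau(j)$.
\item[(b)] Fewer than $b/4$ clean blocks of layer $j$ have $f^+\ge\tau(j')$.
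\end{enumerate}
Indeed, if (a) failed, then Lemma~\ref{lem:chain} would give a chain from a block with $f^-\ge\tau(j)$ to a block with $f^-\le\tau(j)$. If (b) failed, it would give a chain from a block with $f^+\ge\tau(j')$ to a block with $f^-\le\tau(j')$. Both contradict~\eqref{chain}.

For (ii), apply (a) to the pair $j<j''$ and (b) to the pair $j''<j'$. At least $b-b/64-b/2\ge b/3$ blocks of layer $j''$ are clean and satisfy $\tau(j)<f^-\le f^+<\tau(j')$. Their bodies contain at least $bm/3=\ell/9$ vertices.

For (iii), suppose that $\tau(j)\ge t$. By (a), each good layer inside $(N/2,N]$ has at least $b-b/64-b/4\ge2b/3$ clean blocks with $f^->t$. Let $X$ be the union of the tails of all these blocks. Then $X$ is $m$-coarse, $f>t$ on $X$, and by Lemma~\ref{lem:good},
\[
|X|\ge\frac N{3\ell}\cdot\frac{2bm}3=\frac{2N}{27}\ge\frac N{20}.
\]
By (E2), there is an arc $uv$ from $X$ to the set $Y$ of Definition~\ref{def:episode}. Since $v\notin P_s$, \eqref{f} gives $f(u)<f(v)\le t$, a contradiction.
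\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:episode}}]
Let
\[
m_0=(4A)^{1/(1-\lambda)},\qquad c=\min\Big\{\frac1{180\,m_0^\gamma},\ \frac\eps{11520\,KA}\Big\}.
\]
We use induction on $m$, simultaneously for all $N$ and all episodes. Let $[s,t)$ be an $(N,m)$-episode, and let $j_1<\dots<j_M$ be its good layers inside $(N/4,N/2]$. By Lemma~\ref{lem:good} and~\eqref{layers}, $M\ge N/(10\ell)\ge10$. Write $\tau_p=\tau(j_p)$. By Lemma~\ref{lem:order},
\[
s<\tau_1<\dots<\tau_M<t\qquad\text{and}\qquad\tau_{p+1}-\tau_p\ge m.
\]

By Lemma~\ref{lem:order}(ii), each of the layers $j_2,\dots,j_{M-1}$ has at least $\ell/9$ vertices that carry a pebble at some time in $[s,t)$. So the episode costs at least $(M/2)(\ell/9)\ge N/180$. This proves the lemma for $m\le m_0$.

Now let $m>m_0$, and put
\[
N'=N/4,\qquad m'=\lceil Am^\lambda\rceil,\qquad h=\Big\lceil\frac{3KN}{\ell m'}\Big\rceil.
\]
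Then $A\le m'\le2Am^\lambda\le m/2$. As $\kappa\ge2$, we have $N'/(m')^\kappa\ge N/m^\kappa$, so $(N',m')$ is a scale. By~\eqref{layers}, $3KN/(\ell m')\ge m^{\kappa-1}/(2m')\ge1$, and hence
\begin{equation}\label{h}
\frac{m^{\kappa-1}}{2m'}\le h\le\frac{6KN}{\ell m'}.
\end{equation}
A \emph{period} is a time interval $[\tau_p,\tau_{p+2h+1})$ with $p\equiv1\pmod{2h+1}$ and $p+2h+1\le M$. The periods are disjoint and lie in $[s,t)$. Since
\[
\frac{M-1}{2h+1}\ge\frac{N/(20\ell)}{18KN/(\ell m')}=\frac{m'}{360K}\ge1,
\]
there are at least $m'/(720K)$ of them.

\begin{claim}
Every period costs at least $\min\big\{\eps Nm^\kappa/(8(m')^2),\ cN'(m')^\gamma\big\}$.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the first part $[\tau_p,\tau_{p+h})$ of the period, which contains at least $hm$ steps. If there are more than $\eps N'/m'$ pebbles at each of these steps, then by~\eqref{h} the period costs at least
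\[
hm\cdot\frac{\eps N}{4m'}\ge\frac{\eps Nm^\kappa}{8(m')^2}.
\]
Otherwise, $|P_{s'}|\le\eps N'/m'$ for some $s'\in[\tau_p,\tau_{p+h})$. Put $t'=\tau_{p+2h+1}$. Apply Lemma~\ref{lem:order}(ii), with $j=j_{p+h}$ and $j'=j_{p+2h+1}$, to each of the $h$ layers $j_{p+h+1},\dots,j_{p+2h}$. Let $Y'$ be the union of the resulting bodies. It is a union of $m$-cells, so it is $m'$-coarse. It lies in $(N/4,N/2]\subseteq(N',4N']$, and
\[
|Y'|\ge\frac{h\ell}9\ge\frac{KN}{3m'}\ge\frac{KN'}{m'}.
\]
Every $v\in Y'$ satisfies $s\le s'<f(v)<t'$. By the definition of $f$, this means that $v\notin P_{s'}$ and $v\in P_{s'+1}\cup\dots\cup P_{t'}$. Thus $[s',t')$ is an $(N',m')$-episode inside the period, and by induction it costs at least $cN'(m')^\gamma$.
\end{proof}

We sum over the periods, and then use $Am^\lambda\le m'\le2Am^\lambda$ and~\eqref{exponents}. The episode costs at least
\[
\frac N{720K}\min\Big\{\frac{\eps m^\kappa}{8m'},\ \frac{c\,(m')^{1+\gamma}}4\Big\}
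\ge Nm^\gamma\min\Big\{\frac\eps{11520\,KA},\ \frac{cA^{1+\gamma}}{2880K}\Big\}\ge cNm^\gamma.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
By Lemma~\ref{lem:expansion}, we may assume (E1) and (E2). Let $N=n/4$ and $m=\lceil n^{1/(\gamma+2)}\rceil$. Since $\kappa<\gamma+2$, the pair $(N,m)$ is a scale, and $m\ge A$. Let $h=m\lceil KN/m^2\rceil$, so that $KN/m\le h\le2KN/m$. The range $(N,4N]$ contains at least $N/h\ge m/(2K)$ disjoint intervals $(p,p+2h]$ with $p\ge N$ and $p$ divisible by $m$.

Let $t(v)$ be the first time at which $v$ carries a pebble. Because of the path arcs, $t(1)<\dots<t(n)\le T$. The time intervals $[t(p),t(p+2h))$ are therefore disjoint, and we bound the cost of each.

The interval $[t(p),t(p+h))$ contains at least $h$ steps. If there are more than $\eps N/m$ pebbles at each of them, then it costs at least $\eps KN^2/m^2$. Otherwise, $|P_s|\le\eps N/m$ for some $s$ in this interval. Then $[s,t(p+2h))$ is an $(N,m)$-episode, with $Y=(p+h,p+2h]$, and it costs at least $cNm^\gamma$ by Lemma~\ref{lem:episode}. Hence the pebbling costs at least
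\[
\frac m{2K}\min\Big\{\frac{\eps KN^2}{m^2},\ cNm^\gamma\Big\}=\Omega\Big(\min\Big\{\frac{n^2}m,\ nm^{1+\gamma}\Big\}\Big)=\Omega\big(n^{2-1/(\gamma+2)}\big).\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section, $G$ is an attachment graph satisfying~\eqref{up}. Following~\cite{AB,ABP}, we keep pebbles on a small set that cuts all long paths, and we recompute the other vertices in parallel when they are needed.

For a real number $m\ge1$, divide $[n]$ into \emph{zones} according to the value of $\lceil m^{1/\alpha}\sqrt{v/n}\,\rceil$. The zones are intervals, and there are at most $2m^{1/\alpha}$ of them. (Their unequal lengths avoid a logarithmic loss when $\alpha=1$.) Let $S(m)$ consist of the multiples of $\lceil m\rceil$ in $[n]$ and the vertices that choose a vertex of their own zone.

\begin{lemma}\label{lem:cut}
A directed path that avoids $S(m)$ has at most $m$ vertices in each zone. If $m\le\sqrt n$, then $|S(m)|\le(8kC_0+1)n/m$ with probability at least $1-e^{-\sqrt n}$.
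\end{lemma}

\begin{proof}
Within a zone, such a path uses only path arcs and meets no multiple of $\lceil m\rceil$. This gives the first statement.

If $u<v$ lie in the same zone, then $\sqrt v-\sqrt u<\sqrt n/m^{1/\alpha}$, and so $v-u<2\sqrt{vn}/m^{1/\alpha}$. By~\eqref{up}, vertex $v$ chooses in its own zone with probability at most
\[
kC_0\Big(\frac{2\sqrt{n/v}}{m^{1/\alpha}}\Big)^\alpha\le\frac{2kC_0}m\sqrt{\frac nv}.
\]
These events are independent, and the expected number that occur is at most $\mu=4kC_0n/m$. By the Chernoff bound~\cite[Chapter 2]{JLR}, more than $2\mu$ of them occur with probability at most $e^{-\mu/3}\le e^{-\sqrt n}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:upper}}]
Define
\[
m_1=n^{1/(\gamma+2)},\qquad m_{i+1}=\max\{1,\ m_i^\lambda/2\},
\]
and let $R$ be the last index with $m_R>1$. Then $m_{i+1}=m_i^\lambda/2\le m_i/2$ for $1\le i<R$, and $m_{R+1}=1$. Let $S_0=\emptyset$ and $S_i=S(m_i)$ for $1\le i\le R+1$. Since $R=O(\log n)$, Lemma~\ref{lem:cut} shows that whp $|S_i|=O(n/m_i)$ uniformly in $i\ge1$. We assume this from now on.

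For $0\le i\le R$ we define a routine $F_i(p,Z)$, where $Z\subseteq[p]$. It is called only when all of $S_i\cap[p]$ is pebbled. It never removes a pebble that was present when it was called, and its net effect is to add pebbles on $Z$. The routine cuts $[p]$ into at most $2m_{i+1}$ consecutive segments of length $\lceil n/m_{i+1}\rceil$, the last of which may be shorter. For each segment $J=(p',p'']$, in increasing order, it does the following.
\begin{enumerate}
\item[(1)] If $p'>0$, call $F_{i+1}(p',Z')$, where $Z'$ is the set of vertices of $[p']$ that are parents of vertices of $J$.
\item[(2)] Until all of $J$ is pebbled, put pebbles in each step on all vertices of $J$ whose parents are all pebbled.
\item[(3)] Remove the pebbles added in (1) and (2), except those on $J\cap(S_{i+1}\cup Z)$.
\end{enumerate}
After the last segment, it removes all pebbles that it has added outside $Z$. The call in (1) is allowed, because $S_{i+1}\cap[p']$ was pebbled and kept while the earlier segments were treated. The recursion stops at level $R$, where there is only one segment. Our pebbling is $F_0(n,\{n\})$. A step that only removes pebbles can be merged with the next step, so we need only count the steps in (2). We call those made directly by a call of $F_i$ the steps of \emph{level $i$}.

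\smallskip
\emph{Number of pebbles.} The pebbles held by an active call of $F_j$ lie in $S_{j+1}\cup Z\cup J\cup Z'$. This set has size $O(n/m_{j+1})$, because in-degrees are at most $k+1$, and $Z$ is either $\{n\}$ or a set of parents of a segment of length $O(n/m_j)$. Summing over $j\le i$, and using the geometric decrease of the $m_j$, we find that there are $O(n/m_{i+1})$ pebbles at each step of level $i$.

\smallskip
\emph{Number of steps.} There are at most $n$ steps of level 0. Let $i\ge1$. When (2) begins, $S_i\cap J$ and all parents of $J$ outside $J$ are pebbled. So the number of steps in (2) is at most the largest number of vertices on a directed path in $J\setminus S_i$. By Lemma~\ref{lem:cut}, this is at most $m_i$ times the number of zones that meet $J$. Summing over the segments, one call of $F_i$ makes at most
\[
m_i\big(2m_i^{1/\alpha}+2m_{i+1}\big)\le4m_i^\kappa
\]
steps of level $i$. There are at most $\prod_{j=1}^i(2m_j)$ calls of $F_i$. Thus, with
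\[
Q_i=m_i^\gamma\prod_{j=1}^i(2m_j),
\]
there are at most $4m_i^\lambda Q_i$ steps of level $i$, by~\eqref{exponents}.

\smallskip
\emph{Total cost.} Since $m_{i+1}\ge m_i^\lambda/2$, the steps of level $i\ge1$ cost $O(nQ_i)$. For $1\le i<R$,
\[
\frac{Q_{i+1}}{Q_i}=\frac{2m_{i+1}^{1+\gamma}}{m_i^\gamma}=2^{-\gamma}\le\frac12,
\]
again by~\eqref{exponents}. Hence $\sum_{i=1}^RQ_i\le2Q_1=4m_1^{1+\gamma}$, and the total cost is
\[
O\big(n^2/m_1+nm_1^{1+\gamma}\big)=O\big(n^{2-1/(\gamma+2)}\big).
\]
The total number of steps is at most $n+16m_1^{\lambda+1+\gamma}=n+16m_1^{1+\kappa}$. This is $(1+o(1))n$, because $1+\kappa<\gamma+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acan} H. Acan, Perfect matchings and Hamilton cycles in uniform attachment graphs, arXiv:1908.03659 (2019).

\bibitem{AB} J. Alwen and J. Blocki, Efficiently computing data-independent memory-hard functions, in \emph{Advances in Cryptology -- CRYPTO 2016}, Springer, 2016.

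\bibitem{ABP} J. Alwen, J. Blocki and K. Pietrzak, Depth-robust graphs and their cumulative memory complexity, in \emph{Advances in Cryptology -- EUROCRYPT 2017}, Springer, 2017.

\bibitem{AS} J. Alwen and V. Serbinenko, High parallel complexity graphs and memory-hard functions, in \emph{Proceedings of the 47th ACM Symposium on Theory of Computing}, 2015.

\bibitem{Argon} A. Biryukov, D. Dinu and D. Khovratovich, Argon2: new generation of memory-hard functions for password hashing and other applications, in \emph{IEEE European Symposium on Security and Privacy}, 2016.

\bibitem{RFC} A. Biryukov, D. Dinu, D. Khovratovich and S. Josefsson, Argon2 memory-hard function for password hashing and proof-of-work applications, RFC 9106 (2021).

\bibitem{BZ} J. Blocki and S. Zhou, On the depth-robustness and cumulative pebbling cost of Argon2i, in \emph{Theory of Cryptography -- TCC 2017}, Springer, 2017.

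\bibitem{BCS} D. Boneh, H. Corrigan-Gibbs and S. Schechter, Balloon hashing: a memory-hard function providing provable protection against sequential attacks, in \emph{Advances in Cryptology -- ASIACRYPT 2016}, Springer, 2016.

\bibitem{EGS} P. Erd\H{o}s, R. L. Graham and E. Szemer\'edi, On sparse graphs with dense long paths, \emph{Computers and Mathematics with Applications} 1 (1975), 365--369.

\bibitem{FGPR} A. Frieze, X. P\'erez-Gim\'enez, P. Pra\l{}at and B. Reiniger, Perfect matchings and Hamiltonian cycles in the preferential attachment model, \emph{Random Structures and Algorithms} 54 (2019), 258--288.

\bibitem{JLR} S. Janson, T. \L{}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LT} T. Lengauer and R. E. Tarjan, Asymptotically tight bounds on time-space trade-offs in a pebble game, \emph{Journal of the ACM} 29 (1982), 1087--1130.

\end{thebibliography}

\end{document}
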